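\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\title{An elementary classification of the Fourier-Stieltjes ideals of $SL(2,\mathbb R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hi}{\mathcal H}
\newcommand{\lla}{\langle}
\newcommand{\rra}{\rangle}

\begin{document}

\begin{abstract}
Let $G=SL(2,\R)$. Wiersma proved that the nonzero weak*-closed translation invariant ideals of the Fourier-Stieltjes algebra $B(G)$ are $B(G)$ itself and the algebras $B_{L^p}(G)$, $2\leq p<\infty$, and that these are distinct. We give an elementary proof. Its main step recovers a spherical function from any positive definite function with the same rate of decay, by one application of dominated convergence. The proof does not use the classification of the unitary dual, decompositions of tensor products, the Kunze-Stein phenomenon or K-theory.
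\end{abstract}

\maketitle

\section{Introduction}

The quotients of the full $C^*$-algebra of a locally compact group $G$ correspond by duality to the weak*-closed translation invariant subspaces of the Fourier-Stieltjes algebra $B(G)$. Those subspaces which are also ideals under pointwise multiplication are called Fourier-Stieltjes ideals. The $L^p$-representations of Nate Brown and Erik Guentner \cite{bg} supply a family $B_{L^p}(G)$ of examples, introduced by Michael Brannan and Zhong-Jin Ruan \cite{br}. Matthew Wiersma's study of these algebras culminates in the theorem that, for $G=SL(2,\R)$, every nonzero Fourier-Stieltjes ideal is either $B(G)$ or $B_{L^p}(G)$ for a unique $p\in[2,\infty)$ \cite[Corollary 7.2 and Theorem 7.3]{w}. The purpose of this paper is to give a simpler proof of that theorem.

We know of two earlier proofs. Wiersma starts from Bargmann's list of the irreducible representations \cite{b} and its Fell topology. He locates the $L^p$-representations in the list by means of theorems of Kunze and Stein \cite{ks}, Repka \cite{r}, and Cowling, Haagerup and Howe \cite{chh}. He then uses Puk\'anszky's decomposition of tensor products \cite{p} to see that an ideal meets the complementary series in an interval. Timo Siebenand \cite{s} found a second proof, which also covers $SL(2,\C)$ and was later adapted to groups acting on trees \cite{hls}. He obtains the interval from K-amenability and a KK-equivalence theorem of Buss, Echterhoff and Willett \cite{bew}. His proof also relies on the classification of the unitary dual, and on results of \cite{ls,sw} which rest on the Kunze-Stein phenomenon.

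As in both of these proofs, we show that an ideal is determined by the spherical functions it contains and that these form an interval. However, we need none of the results just listed. The interval comes from the following observation: a Fourier-Stieltjes space containing a positive definite function asymptotic to $c\|g\|^{-\alpha}$, where $c>0$ and $0\leq\alpha<1$, contains the spherical function $\varphi_\alpha$. Exponents add when functions are multiplied, so an ideal containing $\varphi_\alpha$ contains $\varphi_\beta$ for $\alpha\leq\beta<1$. H\"older's inequality and Schur's test give the endpoint of the interval for $B_{L^p}(G)$, and a first order differential inequality handles all nonspherical representations at once. Beyond general facts about locally compact groups, the only result we quote is the integral formula for spherical functions on the hyperbolic plane.

Several of the ingredients have precedents. The closest to the observation above is due to Kevin Boucher \cite{bo}. For hyperbolic groups, he uses Patterson-Sullivan theory to extract a complementary series representation from a positive definite function of exponential decay, and he deduces tensor product rules. Our Lemma \ref{limit} is a counterpart for $SL(2,\R)$, where the limit can be computed directly. The functions $\psi_\alpha$ below come from Berezin's kernels and the canonical representations of Vershik, Gelfand and Graev \cite{vgg}. Multiplying into $L^2$ by H\"older's inequality is a device used for abelian groups in \cite[Section 5]{w}, and multiplying by positive definite functions tending to $1$ is used in \cite{sw}. Our application of Schur's test is a case of Herz's majorization principle \cite{hz}. Finally, the use of raising and lowering operators to study coefficients goes back to \cite{b}; see also \cite[Chapter V]{ht}.

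Sections 2 and 3 contain the background on Fourier-Stieltjes spaces and on $SL(2,\R)$. In section 4 we determine which spherical functions an ideal contains. In section 5 we treat the remaining irreducible representations and prove the theorem.

\section{Preliminaries on Fourier-Stieltjes spaces}

We collect here some standard facts, for which the references are \cite{d} and \cite{e}. Let $G$ be a locally compact group. Representations are continuous and unitary, $\pi_{x,y}(g)=\lla\pi(g)x,y\rra$, and $\lambda$ is the left regular representation. The algebra $B(G)=C^*(G)^*$ is spanned by the set $P(G)$ of continuous positive definite functions, and its multiplication is separately weak*-continuous. The Fourier algebra $A(G)$ consists of the coefficients of $\lambda$, and its weak*-closure is $B_\lambda=C^*_r(G)^*$.

A {\it Fourier-Stieltjes space} is a weak*-closed subspace $J$ of $B(G)$ which is invariant under left and right translations. Equivalently, $J$ is the annihilator of a closed two-sided ideal of $C^*(G)$. We say that $\pi$ {\it belongs to} $J$ if all its coefficients lie in $J$. When $x$ is a cyclic vector, this holds if and only if $\pi_{x,x}\in J$.

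\begin{itemize}
\item[(F1)] A Fourier-Stieltjes space is determined by the irreducible representations which belong to it. This is because a closed ideal of a $C^*$-algebra is an intersection of primitive ideals \cite[2.9.7]{d}.
\item[(F2)] If a sequence $u_n\in J\cap P(G)$ converges pointwise to a continuous function $u$, then $u\in J\cap P(G)$. Indeed, the norms $\|u_n\|=u_n(e)$ are bounded, so $u_n\to u$ weak* by dominated convergence.
\item[(F3)] $P(G)\cap L^2(G)\subset A(G)$. This is Godement's theorem \cite[13.8.6]{d}.
\item[(F4)] Every nonzero Fourier-Stieltjes ideal $I$ contains $A(G)$. Indeed, if $\pi\neq0$ belongs to $I$, then so does $\pi\otimes\lambda$, which is a multiple of $\lambda$ by Fell's absorption principle.
\end{itemize}

A representation $\pi$ is an {\it $L^p$-representation} if $\pi_{x,x}\in L^p(G)$ for all $x$ in a dense subspace of $\Hi_\pi$. The space $B_{L^p}(G)$ is the weak*-closure of the set of coefficients of such representations. It equals the weak*-closed span of $P(G)\cap L^p(G)$. One inclusion follows by polarization. For the other, the span of the orbit of the cyclic vector shows that the GNS representation of any $u\in P(G)\cap L^p(G)$ is an $L^p$-representation. The first description shows that $B_{L^p}(G)$ is translation invariant, and the second that it is a nonzero ideal.

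\section{Preliminaries on $SL(2,\R)$}

From now on $G=SL(2,\R)$. Let $K=SO(2)$ with normalized Haar measure, let $a_r=\mathrm{diag}(e^r,e^{-r})$, and let $e_1,e_2$ be the standard basis of the Euclidean plane. Every $g\in G$ can be written as $ka_rl$ with $k,l\in K$ and $r\geq0$. Its operator norm is then $\|g\|=\|g^{-1}\|=e^r$, and Haar measure is $\sinh 2r\,dk\,dr\,dl$. A function is {\it radial} if it is bi-$K$-invariant, that is, if it depends only on $\|g\|$.

Say that a continuous function $u$ on $G$ has {\it rate} $\alpha\geq0$ if $\|g\|^\alpha u(g)$ tends to a finite positive limit as $\|g\|\to\infty$. Rates add under multiplication. By the formula for Haar measure, a function of rate $\alpha$ lies in $L^p(G)$, $p<\infty$, if and only if $\alpha p>2$. We work with two families of radial functions,
$$\psi_\alpha(ka_rl)=(\cosh r)^{-\alpha}\quad(\alpha\geq0),\qquad
\varphi_\alpha(g)=\int_K|gke_1|^{-\alpha}\,dk\quad(\alpha\in\C).$$
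Clearly $\psi_\alpha$ has rate $\alpha$. So does $\varphi_\alpha$ when $0\leq\alpha<1$, since as $r\to\infty$
\begin{equation}\label{rate}
e^{\alpha r}\varphi_\alpha(a_r)=\int_0^{2\pi}(\cos^2\theta+e^{-4r}\sin^2\theta)^{-\alpha/2}\,\frac{d\theta}{2\pi}
\ \nearrow\ C_\alpha:=\int_0^{2\pi}|\cos\theta|^{-\alpha}\,\frac{d\theta}{2\pi}<\infty.
\end{equation}

The functions $\psi_\alpha$ are positive definite, for the following classical reason. Identify $\R^2$ with $\C$ and write $gz=\xi_gz+\eta_g\bar z$, so that $|\xi_g|^2-|\eta_g|^2=1$ and $\psi_\alpha(g)=|\xi_g|^{-\alpha}$. Put $\zeta_g=\bar\eta_g/\xi_g$, a point of the open unit disc. Then $\xi_{h^{-1}g}=\bar\xi_h\xi_g(1-\zeta_g\bar\zeta_h)$, and hence
$$\psi_\alpha(h^{-1}g)=\psi_\alpha(g)\psi_\alpha(h)\,(1-\zeta_g\bar\zeta_h)^{-\alpha/2}(1-\bar\zeta_g\zeta_h)^{-\alpha/2}.$$
The Taylor coefficients of $(1-t)^{-\alpha/2}$ are nonnegative, so the right side is a sum of kernels of the form $F(g)\overline{F(h)}$.

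The $\varphi_\alpha$ are the spherical functions of $G$. We use this in the following form \cite[Chapter IV, \S\S3--4]{h}.
\begin{itemize}
\item[(F5)] If $\pi$ is irreducible and $x$ is a $K$-fixed unit vector, then $\pi_{x,x}=\varphi_\alpha$ for some $\alpha\in\C$. Moreover, $\varphi_\alpha=\varphi_{2-\alpha}$.
\end{itemize}
This expresses the fact that $\pi_{x,x}$ is a radial eigenfunction of the Laplacian on $G/K$, and so is a Legendre function, given by Laplace's integral.

\section{Spherical functions in Fourier-Stieltjes ideals}

In this section we attach a number to each nonzero Fourier-Stieltjes ideal and compute it for $B_{L^p}(G)$. We begin with the main step of the paper.

\begin{lemma}\label{limit}
Let $0\leq\alpha<1$. If a Fourier-Stieltjes space $J$ contains a positive definite function $u$ of rate $\alpha$, then $\varphi_\alpha\in J\cap P(G)$.
\end{lemma}

\begin{proof}
Write $u=\pi_{x,x}$ with $x$ cyclic, and put $x_r=e^{\alpha r}\int_K\pi(ka_r)x\,dk$. The function $u_r=\pi_{x_r,x_r}$ lies in $J\cap P(G)$, and
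$$u_r(g)=\int_K\int_K e^{2\alpha r}u(a_r^{-1}k^{-1}gla_r)\,dk\,dl.$$
For $h\in G$ we have
$$a_r^{-1}ha_r=\begin{pmatrix}h_{11}&e^{-2r}h_{12}\\ e^{2r}h_{21}&h_{22}\end{pmatrix},$$
so $e^{-2r}\|a_r^{-1}ha_r\|$ is at least $|h_{21}|$ and tends to $|h_{21}|$ as $r\to\infty$. Let $c>0$ be the limit of $\|g\|^\alpha u(g)$ at infinity, and let $M$ be the supremum of its modulus. If $h_{21}\neq0$, it follows that $e^{2\alpha r}u(a_r^{-1}ha_r)$ is bounded by $M|h_{21}|^{-\alpha}$ and tends to $c|h_{21}|^{-\alpha}$.

For $h=k^{-1}gl$ we have $h_{21}=\lla gle_1,ke_2\rra$, which is nonzero for almost all $(k,l)$. Integrating first in $k$ gives
$$\int_K\int_K|\lla gle_1,ke_2\rra|^{-\alpha}\,dk\,dl=C_\alpha\int_K|gle_1|^{-\alpha}\,dl=C_\alpha\varphi_\alpha(g)<\infty.$$
By dominated convergence, $u_r\to cC_\alpha\varphi_\alpha$ pointwise. Now apply (F2).
\end{proof}

Taking $J=B(G)$ and $u=\psi_\alpha$, we see in particular that $\varphi_\alpha$ is positive definite for $0\leq\alpha<1$. For a nonzero Fourier-Stieltjes ideal $I$, define
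$$\sigma(I)=\inf\big(\{\alpha\in[0,1):\varphi_\alpha\in I\}\cup\{1\}\big).$$

\begin{corollary}\label{interval}
Let $I$ be a nonzero Fourier-Stieltjes ideal and $0\leq\beta<1$. Then $\varphi_\beta\in I$ if and only if $\beta\geq\sigma(I)$.
\end{corollary}

\begin{proof}
If $\beta>\sigma(I)$, choose $\alpha\in[0,\beta)$ with $\varphi_\alpha\in I$. Then $\varphi_\alpha\psi_{\beta-\alpha}\in I$ is positive definite of rate $\beta$, so $\varphi_\beta\in I$ by Lemma \ref{limit}. The case $\beta=\sigma(I)$ follows from (F2), and the converse holds by definition.
\end{proof}

\begin{prop}\label{Lp}
$\sigma(B_{L^p}(G))=2/p$ for every $p\in[2,\infty)$.
\end{prop}

\begin{proof}
If $2/p<\alpha<1$, then $\varphi_\alpha\in P(G)\cap L^p(G)$. Hence $\sigma(B_{L^p}(G))\leq2/p$.

Suppose that $\varphi_\alpha\in B_{L^p}(G)$ for some $0\leq\alpha<2/p$. Choose $\beta$ and $\gamma$ with $\beta>1-2/p$ and $\alpha+\beta<\gamma<1$. Then $\psi_\beta\in L^q(G)$, where $1/p+1/q=1/2$. By H\"older's inequality and (F3), multiplication by $\psi_\beta$ sends $P(G)\cap L^p(G)$ into $A(G)$, and therefore sends $B_{L^p}(G)$ into $B_\lambda$. So $u=\varphi_\alpha\psi_\beta$ is a state of $C^*_r(G)$.

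Let $f\in C_c(G)$ be nonnegative and radial, and put $w(s)=|se_1|^{-\gamma}$. Since $f(g^{-1})=f(g)=f(gk)$ for $k\in K$,
$$(f*w)(s)=\int_Gf(g)\int_K|gkse_1|^{-\gamma}\,dk\,dg=w(s)\int_Gf\varphi_\gamma.$$
Thus the nonnegative symmetric kernel $f(st^{-1})$ of $\lambda(f)$ has the positive eigenfunction $w$. By Schur's test, $\|\lambda(f)\|$ is at most the eigenvalue, and so
$$\int_Gfu\leq\|\lambda(f)\|\leq\int_Gf\varphi_\gamma.$$
As $u$ and $\varphi_\gamma$ are continuous and radial, and $f$ was arbitrary, $u\leq\varphi_\gamma$. This is impossible, because $u$ has rate $\alpha+\beta$ and $\varphi_\gamma$ has the larger rate $\gamma$.
\end{proof}

\section{Fourier-Stieltjes ideals of $SL(2,\R)$}

It remains to show that $\sigma(I)$ determines $I$. For this we need to know that the irreducible representations not yet considered have a coefficient which is almost square integrable. This is well known, and is usually checked series by series from Bargmann's list. The next lemma makes the list unnecessary.

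\begin{lemma}\label{nonspherical}
Let $\pi\neq0$ be a representation of $G$ without nonzero $K$-fixed vectors. Then $|\pi_{x,x}|\leq\psi_1$ for some unit vector $x$.
\end{lemma}

\begin{proof}
The matrices
$$H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad V=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad W=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$$
act on the smooth vectors of $\pi$ as skew-symmetric operators. Let $P_m$ be the projection onto the vectors of weight $m$, on which $\pi(\exp\theta W)$ acts as $e^{im\theta}$. Put $E_\pm=H\mp iV$. Then $[W,E_\pm]=\pm2iE_\pm$, so $P_mE_\pm=E_\pm P_{m\mp2}$. Also $\lla E_+v,v'\rra=-\lla v,E_-v'\rra$ for smooth $v,v'$.

Choose $n$ with $P_n\neq0$ and $|n|$ minimal. Passing to the conjugate representation if necessary, we may assume that $n\geq1$. Smooth vectors are dense and are preserved by $P_n$, so there is a smooth unit vector $x$ of weight $n$. Put $y(r)=\pi(a_r)x$ and $y_m=P_my$. Since $a_r=\exp rH$ and $a_rWa_r^{-1}=\cosh2r\,W-\sinh2r\,V$, we have
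$$Hy=y',\qquad(\cosh2r\,W-\sinh2r\,V)y=iny.$$
For $r>0$ the second equation gives $P_mVy=ic_my_m$, where $c_m=(m\cosh2r-n)/\sinh2r$. Hence $P_mE_\pm y=y_m'\pm c_my_m$, and in particular
$$y_n'=-c_ny_n+E_+y_{n-2},\qquad y_{n-2}'=c_{n-2}y_{n-2}+E_-y_n.$$
Let $F=\|y_n\|^2+\|y_{n-2}\|^2$. When we differentiate $F$, the terms involving $E_\pm$ cancel, leaving
$$\tfrac12F'=-c_n\|y_n\|^2+c_{n-2}\|y_{n-2}\|^2.$$
Here $c_n=n\tanh r\geq\tanh r$. If $n\geq2$, then $y_{n-2}=0$ by the minimality of $n$. If $n=1$, then $c_{n-2}=-\coth r\leq-\tanh r$. In either case $F'\leq-2F\tanh r$, so $F(r)\cosh^2r\leq F(0)=1$. Therefore
$$|\pi_{x,x}(ka_rl)|=|\lla y_n(r),x\rra|\leq1/\cosh r\qquad(k,l\in K,\ r\geq0).\qedhere$$
\end{proof}

\begin{prop}\label{dichotomy}
Every irreducible representation $\pi$ of $G$ has a unit vector $x$ such that either
\begin{itemize}
\item[(i)] $\pi_{x,x}=\varphi_\alpha$ for some $\alpha\in[0,1)$, or
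\item[(ii)] $\pi_{x,x}(g)=O(\|g\|^{-\gamma})$ for every $\gamma<1$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{nonspherical} we may assume that $\pi$ has a $K$-fixed unit vector $x$. Then $\pi_{x,x}=\varphi_\alpha$ by (F5), and we may take $\mathrm{Re}\,\alpha\leq1$. Being positive definite and invariant under $g\mapsto g^{-1}$, this function is real and at most $1$. Expanding under the integral sign gives
$$\varphi_\alpha(a_r)=1+\tfrac14\alpha(\alpha-2)r^2+O(r^3)\qquad(r\to0),$$
so $\alpha(\alpha-2)$ is real and nonpositive. Thus either $\alpha\in[0,1)$, which is (i), or $\mathrm{Re}\,\alpha=1$. In the latter case, \eqref{rate} and the bound $|gke_1|\geq\|g\|^{-1}$ give, for every $\delta\in(0,1)$,
$$|\varphi_\alpha(g)|\leq\varphi_1(g)\leq\|g\|^\delta\varphi_{1-\delta}(g)\leq C_{1-\delta}\|g\|^{2\delta-1}.$$
This is (ii).
\end{proof}

We can now prove Wiersma's theorem.

\begin{theorem}\label{main}
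Let $G=SL(2,\R)$. The nonzero Fourier-Stieltjes ideals of $G$ are exactly $B(G)$ and the algebras $B_{L^p}(G)$ with $p\in[2,\infty)$. These ideals are pairwise distinct.
\end{theorem}

\begin{proof}
Let $I$ be a nonzero Fourier-Stieltjes ideal, let $\pi$ be irreducible, and take $x$ as in Proposition \ref{dichotomy}. In case (i), $\pi$ belongs to $I$ if and only if $\alpha\geq\sigma(I)$, by Corollary \ref{interval}. In case (ii), (F3) and (F4) give
$$\pi_{x,x}\psi_\epsilon\in P(G)\cap L^2(G)\subset A(G)\subset I$$
for every $\epsilon>0$. Letting $\epsilon\to0$ and using (F2), we see that $\pi$ belongs to $I$.

By (F1), the ideal $I$ is therefore determined by the number $\sigma(I)\in[0,1]$. Since $\sigma(B(G))=0$ and $\sigma(B_{L^p}(G))=2/p$ by Proposition \ref{Lp}, the listed ideals take each value in $[0,1]$ exactly once.
\end{proof}

\begin{remark}
In the notation of \cite{w}, the complementary series representation $\pi_r$, $-1<r<0$, has spherical function $\varphi_{1+r}$. Corollary \ref{interval} and Proposition \ref{Lp} thus recover the criterion $r\geq2/p-1$ of \cite[Lemma 7.1]{w} for $\pi_r$ to be weakly contained in the $L^p$-representations.
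\end{remark}

\begin{thebibliography}{99}

\bibitem{b} V. Bargmann, \emph{Irreducible unitary representations of the Lorentz group}, Ann. of Math. (2) \textbf{48} (1947), 568--640.

\bibitem{bo} K. Boucher, \emph{Spectral gaps, critical exponents and representations of negatively curved groups}, arXiv:2401.16962.

\bibitem{br} M. Brannan and Z.-J. Ruan, \emph{$L_p$-representations of discrete quantum groups}, J. Reine Angew. Math. \textbf{732} (2017), 165--210.

\bibitem{bg} N. P. Brown and E. P. Guentner, \emph{New $C^*$-completions of discrete groups and related spaces}, Bull. Lond. Math. Soc. \textbf{45} (2013), 1181--1193.

\bibitem{bew} A. Buss, S. Echterhoff and R. Willett, \emph{Exotic crossed products and the Baum-Connes conjecture}, J. Reine Angew. Math. \textbf{740} (2018), 111--159.

\bibitem{chh} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

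\bibitem{d} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{e} P. Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France \textbf{92} (1964), 181--236.

\bibitem{hls} D. Heinig, T. de Laat and T. Siebenand, \emph{Group $C^*$-algebras of locally compact groups acting on trees}, arXiv:2011.11265.

\bibitem{h} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{hz} C. Herz, \emph{Sur le ph\'enom\`ene de Kunze-Stein}, C. R. Acad. Sci. Paris S\'er. A \textbf{271} (1970), 491--493.

\bibitem{ht} R. Howe and E.-C. Tan, \emph{Non-abelian harmonic analysis: applications of $SL(2,\R)$}, Springer, 1992.

\bibitem{ks} R. A. Kunze and E. M. Stein, \emph{Uniformly bounded representations and harmonic analysis of the $2\times2$ real unimodular group}, Amer. J. Math. \textbf{82} (1960), 1--62.

\bibitem{ls} T. de Laat and T. Siebenand, \emph{Exotic group $C^*$-algebras of simple Lie groups with real rank one}, arXiv:1912.02128.

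\bibitem{p} L. Puk\'anszky, \emph{On the Kronecker products of irreducible representations of the $2\times2$ real unimodular group. I}, Trans. Amer. Math. Soc. \textbf{100} (1961), 116--152.

\bibitem{r} J. Repka, \emph{Tensor products of unitary representations of $SL_2(\R)$}, Amer. J. Math. \textbf{100} (1978), 747--774.

\bibitem{sw} E. Samei and M. Wiersma, \emph{Exotic $C^*$-algebras of geometric groups}, arXiv:1809.07007.

\bibitem{s} T. Siebenand, \emph{On the ideal structure of the Fourier-Stieltjes algebra of certain groups}, arXiv:2005.01772.

\bibitem{vgg} A. M. Vershik, I. M. Gelfand and M. I. Graev, \emph{Representations of the group $SL(2,R)$, where $R$ is a ring of functions}, Russian Math. Surveys \textbf{28} (1973), no. 5, 87--132.

\bibitem{w} M. Wiersma, \emph{$L^p$-Fourier and Fourier-Stieltjes algebras for locally compact groups}, J. Funct. Anal. \textbf{269} (2015), 3928--3951; arXiv:1409.2787.

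\end{thebibliography}

\end{document}
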